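\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,linktocpage=true]{hyperref}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\alg}{{\operatorname{alg}}}
\newcommand{\op}{{\operatorname{op}}}
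\newcommand{\sep}{{\operatorname{sep}}}
\newcommand{\sh}{{\operatorname{sh}}}
\newcommand{\red}{{\operatorname{red}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Algebraic loops on noetherian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every element of the algebraic fundamental group of a connected noetherian scheme is the monodromy of an algebraic loop in the sense of R\"ulling and Schr\"oer. This was known for proper schemes over a field, and was expected to fail for affine varieties. For all connected quasi-compact and quasi-separated schemes, we determine the elements that come from loops by a valuative criterion. Two examples of dimension two show that the noetherian hypothesis cannot be dropped. The proofs use bounded families of valuations and Hartshorne's connectedness theorem.
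\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The fundamental group of a manifold can be described by loops or by coverings, with the same outcome. For wilder spaces the two descriptions differ. The Warsaw circle, for example, has connected coverings of every finite degree, but no loop runs around it. Whether loops see all coverings is thus a question about the tameness of the space.

For a connected scheme $X$ with geometric point $x_0$, Grothendieck \cite{SGA1} defined the pro-finite group $\pi_1^\alg(X,x_0)$ in terms of coverings. A theory of loops was proposed by R\"ulling and Schr\"oer \cite{RS}. They replace $[0,1]$ by \emph{interval schemes}, that is, one-dimensional affine schemes that are reduced, connected and simply connected, with two closed geometric points as endpoints. Morphisms from interval schemes to $X$ that send both endpoints to $x_0$ act by monodromy on the fibers of finite \'etale coverings. Identifying loops with the same action yields the \emph{algebraic loop group}, together with an injective homomorphism
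\[\tag{1}\label{eq:main}
\pi_0\Omega^\alg(X,x_0)^\op\lra\pi_1^\alg(X,x_0).
\]
Their main result (\cite{RS}, Theorem 4.4) concerns separated schemes of finite type over a field $k$, with a $k^\sep$-valued base point. It asserts that \eqref{eq:main} has dense image, and is bijective if $X$ is proper. They add that they do not expect bijectivity for affine schemes of finite type in general. We are not aware of later progress on this question.

It turns out that properness, separatedness and the ground field are all superfluous. We prove the following, see Theorem \ref{thm:main}:

\begin{maintheorem}
For every connected noetherian scheme $X$, and every point $x_0:\Spec(K)\to X$ with values in a separably closed field, the homomorphism \eqref{eq:main} is bijective.
\end{maintheorem}

In fact a single morphism $I\to X$ accounts for the whole group, and only the right endpoint has to vary. One might hope that the theorem holds for all connected schemes that are quasi-compact and quasi-separated. In this generality we determine the image of \eqref{eq:main}, see Theorem \ref{thm:loops}. It follows that \eqref{eq:main} is bijective if $X$ is normal and integral, or of dimension at most one, and has dense image if $X$ has finitely many irreducible components. But the general statement is false, already in dimension two:
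\begin{enumerate}
\item There is an integral affine scheme with exactly three points for which the image of \eqref{eq:main} has uncountable index (Proposition \ref{prop:three}). So it does not suffice that the underlying space is noetherian.
\item There is a connected affine scheme, with an integral morphism to $\AA^2_\CC$, whose fundamental group is $\widehat{\ZZ}$ and whose algebraic loop group is trivial (Proposition \ref{prop:warsaw}). So even density can fail.
\end{enumerate}

The proof in \cite{RS} finds a closed curve in $X$ that carries the whole fundamental group. No such curve exists on the affine plane in positive characteristic (\cite{RS}, Remark 5.2). We use families of valuations $v$ instead. The essential condition is that for any two functions $f,g$ the ratios $v(f)/v(g)$ stay bounded, where they are finite. This holds on every one-dimensional affine scheme. Our main step is a converse: points that are linked by a bounded family are joined by an algebraic path. To see this we adjoin, again and again, solutions to the equations by which Coquand and Lombardi \cite{CL} characterize Krull dimension. These equations are linear in the new variables, which allows us to keep track of connectedness. For noetherian schemes, the required family comes from Hartshorne's connectedness theorem \cite{Hartshorne} and the finiteness of the set of associated primes.

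The idea of adjoining fractions to a ring under the control of a bounded family of valuations goes back to the indexed springs of Hochster \cite{Hochster}. Our last step in the construction of interval schemes, the passage to a universal covering \cite{VW}, is the one used in \cite{RS}. A different schematic Warsaw circle, glued from affine lines to make zigzags of specializations arbitrarily long, occurs in work of Haine, Holzschuh, Lara, Mair, Martini and Wolf (\cite{HHLMMW}, Example 4.26).

\section{Algebraic loops}

Throughout, $K$ is a separably closed field, and a \emph{$K$-point} of a scheme is a morphism from $\Spec(K)$. We write \emph{qcqs} for quasi-compact and quasi-separated.

\begin{para}
We recall the definitions from \cite{RS}, Sections 3 and 4. A connected scheme is \emph{simply connected} if each of its finite \'etale coverings is a sum of copies of the base. An \emph{interval scheme} $(I,a_0,a_1)$ consists of a one-dimensional affine scheme $I$ that is reduced, connected and simply connected, and two closed embeddings $a_0,a_1:\Spec(K)\to I$. An \emph{algebraic path} between $K$-points $x_0,x_1$ of a scheme $X$ is a morphism $w:I\to X$ from an interval scheme with $w\circ a_i=x_i$. For $x_0=x_1$ one speaks of an \emph{algebraic loop}.

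Suppose that $X$ is connected and that $w$ is a loop at $x_0$. For a finite \'etale $U\to X$, write $U(x_0)$ for the set of liftings of $x_0$. Given $u\in U(x_0)$, there is a unique lifting $w':I\to U$ of $w$ with $w'\circ a_0=u$, and one sets $\mu_w(u)=w'\circ a_1$. This defines an automorphism of the fiber functor, the \emph{monodromy} $\mu_w\in\pi_1^\alg(X,x_0)$. The image of \eqref{eq:main} is the subgroup formed by all $\mu_w$. We call its elements \emph{algebraic}.
\end{para}

Here is the precise form of our main result. It is proved in Section \ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let $X$ be a connected noetherian scheme and $x_0$ a $K$-point. Then \eqref{eq:main} is bijective. More precisely, there is a morphism $w:I\to X$, and there are closed embeddings $a,a_\gamma:\Spec(K)\to I$ for $\gamma\in\pi_1^\alg(X,x_0)$, with pairwise distinct images, such that each $(I,a,a_\gamma)$ is an interval scheme on which $w$ is a loop with monodromy $\gamma$.
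\end{theorem}

\begin{para}\label{para:universal}
Let $X$ be connected and qcqs. Choose a cofiltered system of pointed connected Galois coverings $(U_\lambda,u_\lambda)$ that pro-represents the functor $U\mapsto U(x_0)$, as in \cite{SGA1}, Expos\'e V. The \emph{universal covering} $\widetilde X=\varprojlim U_\lambda$ is connected and simply connected, see \cite{VW}. The projections $\widetilde X\to U_\lambda$ are integral and surjective, every $K$-point of $X$ lifts to $\widetilde X$, and $\widetilde X$ is reduced if $X$ is.

We have $K$-points $\tilde x=(u_\lambda)$ and $\gamma\tilde x=(\gamma u_\lambda)$ of $\widetilde X$, for $\gamma\in\pi_1^\alg(X,x_0)$. An algebraic path in $\widetilde X$ from $\tilde x$ to $\gamma\tilde x$ projects to a loop $w$ with $\mu_w(u_\lambda)=\gamma u_\lambda$ for all $\lambda$, and hence with $\mu_w=\gamma$.
\end{para}

\begin{para}\label{para:constructible}
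We shall use the following facts on a qcqs scheme $Y$, see \cite{Stacks}, Tags 08YF and 005F. The constructible subsets, which are the finite Boolean combinations of quasi-compact open sets, are the open-and-closed sets of a compact Hausdorff topology. Morphisms between qcqs schemes are continuous for this \emph{constructible topology}. A constructible set that is stable under specialization is Zariski closed. Finally, each connected component of $Y$ is the intersection of the Zariski open-and-closed sets containing it.
\end{para}

\section{Bounded families of arcs}

An \emph{arc} in a scheme $Y$ is a morphism $\Spec(V)\to Y$, where $V$ is a valuation ring of arbitrary rank, possibly a field. Its \emph{generic end} and \emph{special end} are the images of the generic and the closed point. An arc factors through every open set that contains its special end. Composing with $\Spec(V')\to\Spec(V)$, for a valuation ring $V'\supset V$ dominating $V$, gives an \emph{extension} of the arc, which has the same ends. Arcs in $\Spec(A)$ are written as homomorphisms $\varphi:A\to V$. Families of arcs are allowed to be proper classes; we never use them as index sets.

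\begin{definition}
A family $\sA$ of arcs in a qcqs scheme $Y$ is \emph{bounded} if the following holds for every affine open set $\Spec(A)\subset Y$:
\begin{enumerate}[label=(B)]
\item\label{B} For all $f,g\in A$ there is an integer $m=m(f,g)\geq1$ such that every $\varphi:A\to V$ from $\sA$ with $\varphi(f)\neq0$ and $\varphi(g)\in\maxid_V$ satisfies $\varphi(f)\mid\varphi(g)^m$.
\end{enumerate}
\end{definition}

Given a morphism $Y'\to Y$, we write $\sA_{Y'}$ for the family of all arcs in $Y'$ whose image in $Y$ belongs to $\sA$.

\begin{lemma}\label{lem:bounded}
Let $q:Y'\to Y$ be a morphism of qcqs schemes.
\begin{enumerate}
\item A family of arcs is bounded if \ref{B} holds for the members of one finite affine open covering.
\item Finite unions of bounded families are bounded. The image under $q$ of a bounded family is bounded, and so is the family of all extensions of arcs from a bounded family.
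\item If $q$ is integral and $\sA$ is a bounded family in $Y$, then $\sA_{Y'}$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition \ref{B} is clearly preserved by finite unions, by extensions, and by images under morphisms of affine schemes. It passes from $A$ to a localization $A_h$, because each element of $A_h$ is a unit times the image of an element of $A$. Now suppose that a family in $Y'$ satisfies \ref{B} on a finite affine open covering $Y'=\bigcup W_i'$. For each affine open $W\subset Y$, the preimage $q^{-1}(W)$ is a finite union of principal open subsets of the $W'_i$. Hence the image of the family satisfies \ref{B} on $W$. This gives (ii), and also (i) by taking for $q$ the identity.

For (iii) we may assume that $q$ corresponds to an integral homomorphism $A\to A'$. Given $F,G\in A'$, choose equations
\[
\sum_{i=0}^d f_iF^i=0\quad\text{and}\quad\sum_{j=0}^d g_jG^j=0
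\]
with coefficients in $A$ and $f_d=g_d=1$. Let $m$ be the maximum of the $m(f_i,g_j)$. Consider an arc $\varphi:A'\to V$ from $\sA_{Y'}$ with $\varphi(F)\neq0$ and $\varphi(G)\in\maxid_V$. If $i$ is minimal with $\varphi(f_i)\neq0$, the first equation gives $\varphi(F)\mid\varphi(f_i)$. Let $j$ be minimal such that $\varphi(g_j)$ is a unit. The second equation shows that $j\geq1$, and that $\varphi(G)^j$ lies in the ideal generated by $\varphi(g_0),\ldots,\varphi(g_{j-1})$. This ideal is generated by one of these elements, say $\varphi(g_l)\in\maxid_V$. Thus
\[
\varphi(F)\mid\varphi(f_i)\mid\varphi(g_l)^m\mid\varphi(G)^{dm}.\qedhere
\]
\end{proof}

\begin{definition}
An arc \emph{crosses} a subset $E\subset Y$ if exactly one of its two ends lies in $E$. The subset is \emph{$\sA$-saturated} if no arc from $\sA$ crosses it. Two points of a qcqs scheme $Y$ are \emph{$\sA$-linked} if every $\sA$-saturated constructible set contains both or none of them. We say that $K$-points are $\sA$-linked if their image points are.
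\end{definition}

This is an equivalence relation, and linked points stay linked when the family is enlarged. The two ends of an arc from $\sA$ are $\sA$-linked. A morphism $q$ of qcqs schemes sends $\sA$-linked points to $q(\sA)$-linked points.

Boundedness is related to interval schemes by the following special case of a result of Coquand and Lombardi \cite{CL}. We include the short argument.

\begin{lemma}\label{lem:dimension}
A ring $B$ has dimension at most one if and only if for all $f,g\in B$ there are $a,b\in B$ and integers $m,n\geq0$ with
\begin{equation}\label{eq:dimension}
f^n\bigl(g^m(1-bg)-af\bigr)=0.
\end{equation}
\end{lemma}

\begin{proof}
Given primes $\fp_0\subsetneq\fp_1\subsetneq\fp_2$, choose $f\in\fp_1\smallsetminus\fp_0$ and $g\in\fp_2\smallsetminus\fp_1$. An equation \eqref{eq:dimension} would give $1-bg\in\fp_1$, whence $1\in\fp_2$, which is absurd.

Conversely, suppose that $f,g$ satisfy no such equation. The elements $g^m(1-bg)$ form a multiplicative system $S$, and the elements $f^n(s-af)$ with $s\in S$ form a multiplicative system that does not contain zero. Choose a prime $\fp_0$ disjoint from the latter. Then $f\notin\fp_0$, and $\fp_0+fB$ is disjoint from $S$, hence contained in a prime $\fp_1$ disjoint from $S$. In turn $g\notin\fp_1$ and $\fp_1+gB\neq B$. So $\dim(B)\geq2$.
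\end{proof}

\begin{proposition}\label{prop:curve}
Let $C$ be a connected qcqs scheme of dimension at most one. Then the family of all arcs in $C$ is bounded, and it links any two points.
\end{proposition}

\begin{proof}
If $\varphi(f)\neq0$ and $\varphi(g)\in\maxid_V$, then \eqref{eq:dimension} gives $\varphi(f)\mid\varphi(g)^m$. So the family is bounded. Each specialization is realized by an arc. Thus a saturated constructible set and its complement are both stable under specialization, hence closed, and one of them is empty.
\end{proof}

\section{Construction of interval schemes}

The goal of this section is to turn a bounded family into an interval scheme. By a \emph{pair} $(Y,\sA)$ we mean a qcqs scheme together with a bounded family of arcs.

\begin{definition}
A \emph{refinement} of a pair $(Y,\sA)$ is a pair $(Y',\sA')$ with $Y'$ affine, together with a morphism $q:Y'\to Y$, such that:
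\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Every morphism $\Spec(L)\to Y$, where $L$ is a field, lifts to $Y'$.
\item\label{R2} Every arc from $\sA$ lifts to an arc from $\sA'$.
\item\label{R3} Every $\sA'$-saturated subset of $Y'$ is a union of fibers of $q$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:ascent}
In this situation, two points of $Y'$ are $\sA'$-linked provided that their images in $Y$ are $\sA$-linked.
\end{lemma}

\begin{proof}
Let $E'\subset Y'$ be constructible and $\sA'$-saturated. By \ref{R3} we have $E'=q^{-1}(E)$ for some $E\subset Y$. By \ref{R1} the map $q$ is surjective. So $E$ and its complement are images of compact sets for the constructible topology, and therefore $E$ is constructible. It is $\sA$-saturated by \ref{R2}, and the assertion follows.
\end{proof}

\begin{para}\label{para:linear}
Let $A$ be a ring, and let $A'$ be the quotient of a polynomial ring $A[T_s]$, in any set of variables, by an ideal generated by polynomials of degree at most one. A \emph{linear arc} is a homomorphism
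\[
A'\lra L[\epsilon]\subset L[\epsilon]_{(\epsilon)},
\]
for some field $L$, that sends $A$ into $L$ and each $T_s$ to a polynomial of degree at most one in the indeterminate $\epsilon$.
\end{para}

\begin{lemma}\label{lem:linear}
The family of linear arcs is bounded. Every subset of $\Spec(A')$ that is saturated for this family is a union of fibers of $\Spec(A')\to\Spec(A)$.
\end{lemma}

\begin{proof}
Let $f\in A'$ be represented by a polynomial of degree at most $d$, where $d\geq1$. Its image under a linear arc has degree at most $d$, so it is zero or divides $\epsilon^d$ in $L[\epsilon]_{(\epsilon)}$. Hence \ref{B} holds with $m(f,g)=d$.

Two points $z,z'$ in the same fiber are the kernels of homomorphisms $\psi,\psi':A'\to L$ to a common field that agree on $A$. Since the relations have degree at most one, the assignment
\[
T_s\longmapsto(1-\epsilon)\psi(T_s)+\epsilon\psi'(T_s)
\]
defines a linear arc, with special end $z$. Interchanging $\psi$ and $\psi'$ gives a linear arc with special end $z'$. The two maps to $L[\epsilon]$ differ by the automorphism $\epsilon\mapsto1-\epsilon$, so the two arcs have the same generic end. A saturated set therefore contains both or none of $z,z'$.
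\end{proof}

\begin{lemma}\label{lem:affine}
Every pair $(Y,\sA)$ has a refinement.
\end{lemma}

\begin{proof}
Let $S$ be the disjoint union of the members of a finite affine open covering of $Y$. As $S\times_YS$ is quasi-compact, there is a surjective morphism $(p_0,p_1):T\to S\times_YS$ with $T$ affine. Glue $\AA^1_T$ to $S$ along the sections $0$ and $1$, by means of $p_0$ and $p_1$:
\[
Y'=S\amalg_{T\amalg T}\AA^1_T.
\]
Since all three schemes are affine and $T\amalg T\to\AA^1_T$ is a closed embedding, the spectrum of the fiber product of rings is a pushout both for schemes and for topological spaces (\cite{Ferrand}, Th\'eor\`eme 5.1, or \cite{Stacks}, Tags 0ET0 and 0B7J). So $Y'$ is affine, $S\amalg\AA^1_T\to Y'$ is surjective, and the maps $S\to Y$ and $\AA^1_T\to T\to Y$ induce a morphism $q:Y'\to Y$.

Let $\sA'$ consist of the images of the arcs from $\sA_S$ and the images of the linear arcs in $\AA^1_T$. It is bounded by Lemmas \ref{lem:bounded} and \ref{lem:linear}. Conditions \ref{R1} and \ref{R2} hold because every arc in $Y$ lifts to $S$. Let $E'\subset Y'$ be $\sA'$-saturated, with preimage $E_S\subset S$. By Lemma \ref{lem:linear}, its preimage in $\AA^1_T$ comes from a subset $E_T\subset T$. Restricting to the two sections gives $p_0^{-1}(E_S)=E_T=p_1^{-1}(E_S)$. Any two points of $S$ with the same image in $Y$ come from a point of $T$, so $E_S$ is the preimage of some $E\subset Y$. Now $E'$ and $q^{-1}(E)$ have the same preimage in $S\amalg\AA^1_T$, and thus coincide.
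\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:key}
Every pair $(\Spec(A),\sA)$ has a refinement $(\Spec(A'),\sA')$ such that the images in $A'$ of any two elements $f,g\in A$ satisfy an equation of the form \eqref{eq:dimension}.
\end{lemma}

\begin{proof}
Write $A\times A=\{(f_s,g_s)\mid s\in\Lambda\}$, and set $m_s=m(f_s,g_s)+1$. Let $A'$ be the $A$-algebra with generators $a_s,b_s$ and relations
\[
f_s\bigl(g_s^{m_s}(1-b_sg_s)-a_sf_s\bigr)=0,\qquad s\in\Lambda.
\]
These have degree at most one in the generators, so we are in the situation of \ref{para:linear}.

Let $\varphi:A\to V$ be an arc from $\sA$, or any homomorphism to a field. We extend it to $\varphi':A'\to V$ by distinguishing three types of indices $s$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c}
\text{type}&\text{condition}&\varphi'(a_s)&\varphi'(b_s)\\ \hline
1&\varphi(g_s)\in\maxid_V,\ \varphi(f_s)\neq0&\varphi(g_s)^{m_s}/\varphi(f_s)&0\\
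2&\varphi(g_s)\notin\maxid_V&0&1/\varphi(g_s)\\
3&\varphi(g_s)\in\maxid_V,\ \varphi(f_s)=0&0&0
\end{array}
\]
The relation holds in each case. By \ref{B} and the choice of $m_s$ we have
\begin{equation}\label{eq:small}
\varphi'(a_s)\in\varphi(g_s)V\quad\text{for $s$ of type 1},
\end{equation}
so $\varphi'$ indeed takes values in $V$. Let $\sA'$ consist of the $\varphi'$ with $\varphi\in\sA$, and of the linear arcs. Then \ref{R1} and \ref{R2} hold by construction, and \ref{R3} holds by Lemma \ref{lem:linear}. It remains to check that the family of the $\varphi'$ satisfies \ref{B}.

Fix $F,G\in A'$, and represent them by polynomials. These involve only the variables with index in some finite set $\Lambda_0\subset\Lambda$. There are finitely many ways to assign types to these indices. Hence it suffices to find a bound for those $\varphi\in\sA$ that yield one given assignment. Let $c\in A$ be the product of the $f_s$ with $s\in\Lambda_0$ of type 1, and $e\in A$ the product of the $g_s$ with $s\in\Lambda_0$ of type 2. Then $\varphi(c)$ is non-zero and $\varphi(e)$ is a unit. Substituting the fractions from the table into $F$ and clearing denominators, we find $f\in A$ and $N\geq0$, independent of $\varphi$, with
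\begin{equation}\label{eq:F}
\varphi(ce)^N\varphi'(F)=\varphi(f).
\end{equation}
Let $J_\varphi\subset\maxid_V$ be the ideal generated by the $\varphi(g_s)$ with $s\in\Lambda_0$ of type 1. By \eqref{eq:small} it contains $\varphi'(a_s)$ for all $s\in\Lambda_0$. So setting the variables $a_s$ in $G$ equal to zero, substituting for the $b_s$, and clearing denominators gives $g\in A$ and $N'\geq0$, independent of $\varphi$, with
\begin{equation}\label{eq:G}
\varphi(e)^{N'}\varphi'(G)\equiv\varphi(g)\mod J_\varphi.
\end{equation}
Let $M$ be the maximum of $m(f,g)$ and the $m(f,g_s)$ for $s\in\Lambda_0$.

Suppose that $\varphi'(F)\neq0$ and $\varphi'(G)\in\maxid_V$. By \eqref{eq:F}, the element $\varphi(f)$ is a non-zero multiple of $\varphi'(F)$. By \eqref{eq:G}, the ideal $\varphi(g)V+J_\varphi$ lies in $\maxid_V$ and contains $\varphi'(G)$. Since $V$ is a valuation ring, this ideal is generated by $\varphi(h)$, where $h$ is $g$ or one of the $g_s$ with $s\in\Lambda_0$. Therefore
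\[
\varphi'(F)\mid\varphi(f)\mid\varphi(h)^M\mid\varphi'(G)^M.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:interval}
Let $(Y,\sA)$ be a pair, and let $y_j$, $j\in J$ be pairwise $\sA$-linked $K$-points, not necessarily distinct, where the set $J$ has at least two elements. Then there is a morphism $w:I\to Y$, and there are closed embeddings $a_j:\Spec(K)\to I$ with pairwise distinct images, such that $w\circ a_j=y_j$ and each $(I,a_i,a_j)$ is an interval scheme.
\end{proposition}

\begin{proof}
Choose a refinement $(\Spec(A_0),\sA_0)$ by Lemma \ref{lem:affine}, and lift the $y_j$ to homomorphisms $z_j:A_0\to K$. Let $A_1$ be the polynomial ring over $A_0$ in variables $T_{i,\alpha}$, for $i\in J$ and $\alpha\in K$. The image of $\sA_0$ under the zero section, together with the linear arcs, gives a refinement $(\Spec(A_1),\sA_1)$ of $(\Spec(A_0),\sA_0)$. Extend the $z_j$ to $A_1$ by setting $z_j(T_{j,\alpha})=\alpha$, and $z_j(T_{i,\alpha})=0$ for $i\neq j$. Now they are surjective and have pairwise distinct kernels.

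Applying Lemma \ref{lem:key} repeatedly, we obtain successive refinements $(\Spec(A_n),\sA_n)$ for $n\geq2$. The ring $B=\varinjlim A_n$ has dimension at most one, by Lemma \ref{lem:dimension}. Using \ref{R1}, extend the $z_j$ step by step to homomorphisms $z_j:B\to K$. These are still surjective, with pairwise distinct kernels.

By Lemma \ref{lem:ascent} and induction, the resulting $K$-points of $\Spec(A_n)$ are pairwise $\sA_n$-linked. An open-and-closed set is constructible and is crossed by no arc. Hence all $z_j$ take the same value on any given idempotent of $A_n$. Each idempotent of $B$ comes from an idempotent of some $A_n$. So by \ref{para:constructible} the $z_j$ lie on a single connected component $C\subset\Spec(B)$, which we regard as a reduced closed subscheme.

Let $I$ be the universal covering of $C$. It is affine, reduced, connected and simply connected, and $\dim(I)\leq1$ because $I\to C$ is integral. Lift the $z_j$ to $K$-points $a_j$ of $I$. The corresponding ring homomorphisms are again surjective, so the $a_j$ are closed embeddings, and their images are distinct. A connected affine scheme of dimension zero has only one point, hence $\dim(I)=1$. The composite $w:I\to\Spec(B)\to Y$ has the required properties.
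\end{proof}

\section{A valuative criterion}

We can now decide which points are joined by paths, and which elements of the fundamental group come from loops.

\begin{theorem}\label{thm:paths}
Two $K$-points of a qcqs scheme $Y$ are joined by an algebraic path if and only if they are $\sA$-linked for some bounded family $\sA$ of arcs in $Y$.
\end{theorem}

\begin{proof}
The condition is sufficient by Proposition \ref{prop:interval}. Conversely, given a path $w:I\to Y$, the image of the family of all arcs in $I$ is bounded and links the two points, by Proposition \ref{prop:curve} and Lemma \ref{lem:bounded}.
\end{proof}

\begin{para}
Let $X$ be a connected qcqs scheme with a $K$-point $x_0$. For a bounded family $\sA$ in $X$ and an element $\gamma\in\pi_1^\alg(X,x_0)$, the relevant condition is:
\begin{enumerate}[label=(L)]
\item\label{L} For each connected finite \'etale covering $U\to X$ and each $u\in U(x_0)$, the $K$-points $u$ and $\gamma u$ are $\sA_U$-linked.
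\end{enumerate}
Write $\widetilde\sA$ for the family of arcs in $\widetilde X$ whose image in $X$ is an extension of an arc from $\sA$. It is bounded by Lemma \ref{lem:bounded}.
\end{para}

\begin{lemma}\label{lem:limit}
If \ref{L} holds, then the $K$-points $\tilde x$ and $\gamma\tilde x$ from \ref{para:universal} are $\widetilde\sA$-linked.
\end{lemma}

\begin{proof}
Let $E\subset\widetilde X$ be constructible and $\widetilde\sA$-saturated. It is the preimage of a constructible set $E_\lambda\subset U_\lambda$ for some $\lambda$, by \cite{EGAIV}, (8.3.11). Consider an arc $\Spec(V)\to U_\lambda$ from $\sA_{U_\lambda}$, and let $V'$ be a valuation ring of an algebraic closure of $\Frac(V)$ that dominates $V$. Since $\widetilde X\to U_\lambda$ is integral and surjective, the generic point of $\Spec(V')$ lifts to $\widetilde X$. The lifting extends over $\Spec(V')$, because $V'$ is integrally closed. The resulting arc belongs to $\widetilde\sA$, so it does not cross $E$, and hence the given arc does not cross $E_\lambda$. By \ref{L}, the set $E_\lambda$ contains both or none of $u_\lambda,\gamma u_\lambda$. So $E$ contains both or none of $\tilde x,\gamma\tilde x$.
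\end{proof}

\begin{theorem}\label{thm:loops}
Let $X$ be a connected qcqs scheme and $x_0$ a $K$-point. An element $\gamma\in\pi_1^\alg(X,x_0)$ lies in the image of \eqref{eq:main} if and only if \ref{L} holds for some bounded family $\sA$ of arcs in $X$.
\end{theorem}

\begin{proof}
If \ref{L} holds, Lemma \ref{lem:limit} and Theorem \ref{thm:paths} give a path in $\widetilde X$ from $\tilde x$ to $\gamma\tilde x$. Its projection is a loop with monodromy $\gamma$.

Conversely, let $\gamma=\mu_w$ for a loop $w:I\to X$, and let $\sA$ be the image of the family of all arcs in $I$, which is bounded. Given $U$ and $u$, there is a lifting $w':I\to U$ that sends the endpoints to $u$ and $\gamma u$. It maps all arcs of $I$ into $\sA_U$. So \ref{L} follows from Proposition \ref{prop:curve}.
\end{proof}

\section{A connectedness theorem}

The following result takes the place of the Lefschetz type theorem in \cite{RS}, Proposition 5.5. The point is that one bounded family works for all coverings simultaneously. We do not assume that the normalization of $X$ is finite, and accordingly the family is allowed to be infinite.

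\begin{proposition}\label{prop:noetherian}
Let $X$ be a noetherian scheme and $Z\subset X$ a finite set of points. Then there is a bounded family $\sA$ of arcs in $X$ such that, for each connected finite \'etale $X$-scheme $U$, any two points of $U$ lying over $Z$ are $\sA_U$-linked.
\end{proposition}

\begin{proof}
Base change to $X_\red$ does not alter the underlying spaces, and images of bounded families are bounded. So we may assume that $X$ is reduced. Set
\[
\Sigma=Z\cup\{x\in X\mid\depth(\O_{X,x})\leq1\}.
\]
For each $x\in\Sigma$ fix a strict henselization $\O_{X,x}^\sh$. It is noetherian and faithfully flat over $\O_{X,x}$, by \cite{EGAIV}, (18.8.8). For each of its finitely many minimal primes $\fq$, choose a discrete valuation ring or a field that dominates $\O^\sh_{X,x}/\fq$, which is possible by \cite{EGAII}, (7.1.7). This gives an arc in $X$ with special end $x$. By flatness, its generic end is the generic point of an irreducible component of $X$. Let $\sA$ be the family of these arcs.

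We first check that $\sA$ is bounded. Let $\Spec(A)\subset X$ be an affine open set, and $f\in A$. It suffices to see that there are only finitely many $\varphi:A\to V$ in $\sA$ for which $\varphi(f)$ is neither zero nor a unit. Indeed, any $m\geq1$ that bounds the normalized valuations of these $\varphi(f)$ then satisfies \ref{B} for all $g$. We may restrict attention to arcs whose generic end is a given minimal prime $\fp$, with $f\notin\fp$. The ideal $\fp+fA$ lies in no minimal prime. As $A$ is reduced, prime avoidance yields a non-zero-divisor $h\in\fp+fA$. If $\varphi(f)$ is not a unit, then $h$ vanishes at the special end $x$ of $\varphi$. So either $x\in Z$, or $\O_{X,x}/h\O_{X,x}$ has depth zero, in which case $x$ is an associated prime of $A/hA$. This leaves finitely many points $x$, and hence finitely many arcs.

Now let $U\to X$ be finite and \'etale, with $U$ connected. Let $u\in U$ be a point over some $x\in\Sigma$, and $\xi$ the generic point of an irreducible component of $U$ containing $u$. The ring $\O^\sh_{X,x}$ is also a strict henselization of $\O_{U,u}$. By faithful flatness, one of its minimal primes lies over $\xi$. Consequently
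\begin{equation}\label{eq:ends}
\text{some arc from $\sA_U$ has generic end $\xi$ and special end $u$.}
\end{equation}

Let $E\subset U$ be $\sA_U$-saturated. Write $U_1$ for the union of the irreducible components whose generic point lies in $E$, and $U_2$ for the union of the others. Suppose that both are non-empty. Then they meet, and we choose a generic point $u$ of $U_1\cap U_2$. The punctured spectrum of $\O_{U,u}$ is the disjoint union of the traces of $U_1$ and $U_2$, which are closed and non-empty. According to Hartshorne (\cite{Hartshorne}, Proposition 2.1), a noetherian local ring with disconnected punctured spectrum has depth at most one. \'Etale morphisms preserve depth, so $u$ lies over $\Sigma$. Applying \eqref{eq:ends} to a component of $U_1$ and to a component of $U_2$, we get $u\in E$ and $u\notin E$, a contradiction.

Thus $E$ contains all or none of the generic points of $U$. Again by \eqref{eq:ends}, it contains all or none of the points over $Z$.
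\end{proof}

\section{The non-noetherian case}

We first record what survives without the noetherian hypothesis. The next proof uses the rank-one subquotients of a valuation ring, a device familiar from the arc-topology of Bhatt and Mathew \cite{BM}.

\begin{lemma}\label{lem:specialization}
Let $Y$ be a qcqs scheme, and let $y'$ be a specialization of $y\in Y$. Then $y$ and $y'$ are linked by some bounded family.
\end{lemma}

\begin{proof}
The two points are the ends of an arc, so we may assume $Y=\Spec(V)$ for a valuation ring $V$. For a non-zero $h\in\maxid_V$, let $\fp_h$ be the largest prime not containing $h$, and $\fq_h$ the smallest prime containing $h$. Then $(V/\fp_h)_{\fq_h}$ is a valuation ring of rank one. It defines an arc $\varphi_h$ with ends $\fp_h$ and $\fq_h$. If $\varphi_h(f)$ is neither zero nor a unit, then $\varphi_h=\varphi_f$. So for given $f$, condition \ref{B} concerns at most one of these arcs, and it holds because the value group is archimedean.

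Each constructible set $E\subset Y$ is a union of some of the strata cut out by a finite chain $\varnothing\subsetneq D(h_1)\subsetneq\ldots\subsetneq D(h_r)\subsetneq Y$. The ends of $\varphi_{h_i}$ lie in the two consecutive strata that are separated by $D(h_i)$. If no $\varphi_h$ crosses $E$, it follows that $E$ is empty or equal to $Y$.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $X$ be a connected qcqs scheme and $x_0$ a $K$-point.
\begin{enumerate}
\item If $\dim(X)\leq1$, or if $X$ is normal and integral, then \eqref{eq:main} is bijective.
\item If $X$ has finitely many irreducible components, then \eqref{eq:main} has dense image.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) it suffices to link $\tilde x$ and $\gamma\tilde x$ by a bounded family in $\widetilde X$, by Theorem \ref{thm:paths}. If $\dim(X)\leq1$, we apply Proposition \ref{prop:curve} to $\widetilde X$. If $X$ is normal and integral, so are the $U_\lambda$. Then $\widetilde X$ is irreducible, and Lemma \ref{lem:specialization} links both points to the generic point.

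In (ii), each $U_\lambda$ is connected and has finitely many irreducible components. So any two of its points are joined by a finite zigzag of specializations. By Lemma \ref{lem:specialization} and Theorem \ref{thm:paths}, there is a path in $U_\lambda$ from $u_\lambda$ to $\gamma u_\lambda$, for any given $\gamma$. It projects to a loop $w$ with $\mu_w(u_\lambda)=\gamma u_\lambda$. The stabilizers of the $u_\lambda$ form a basis of neighborhoods of the identity, and density follows.
\end{proof}

We now give the two counterexamples. In both, certain coverings are detected only by valuations for which a ratio $v(x)/v(y)$ is large. By Proposition \ref{prop:positive}, their dimension is as small as possible.

\begin{proposition}\label{prop:three}
Let $k$ be an algebraically closed field. There is a local integral domain $A$ with residue field $k$ and exactly three prime ideals such that, for $X=\Spec(A)$ and the closed point $x_0:\Spec(k)\to X$, the image of \eqref{eq:main} is dense and has uncountable index.
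\end{proposition}

\begin{proof}
Fix an irrational number $0<\theta<1$. For $n\geq0$, let $v_n$ be the monomial valuation on $F=k(x,y)$ with $v_n(x)=n+\theta$ and $v_n(y)=1$. Distinct monomials have distinct values, so the residue field is $k$. Set
\[
\maxid=\{f\in F\mid v_n(f)>0\text{ for all }n\}\quad\text{and}\quad A=k+\maxid.
\]
This is a local domain with maximal ideal $\maxid$, and $x,y\in\maxid$. For $f\in F^\times$ and large $n$ we have $v_n(f)=i(f)(n+\theta)+j(f)$, where $i$ is the $x$-adic valuation and $j(f)$ is an integer. Hence $i$ is non-negative on $A$, and $\fp=\{f\in A\mid i(f)>0\}$ is a prime ideal containing $x$ but not $y$. Suppose $f,g\in\maxid$ are non-zero, with $f\notin\fp$ or $g\in\fp$. Then the ratios $v_n(f)/v_n(g)$ are bounded, so $g^N/f\in\maxid$ for large $N$. Thus every non-zero prime contains $\fp$, and the only prime not contained in $\fp$ is $\maxid$. So the primes of $A$ are $0\subsetneq\fp\subsetneq\maxid$, and $D(y)$ is the complement of the closed point. Density holds by Proposition \ref{prop:positive}.

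Next we construct double coverings. Put
\[
e_n=\frac{y^n}{x+y^n}\quad\text{and}\quad d_n=e_n-e_{n+1}.
\]
We have $v_l(e_n)\geq0$, and the residue class of $e_n$ at $v_l$ is $1$ for $l\geq n$ and $0$ for $l<n$. So the residue class of $d_n$ at $v_l$ is $1$ for $l=n$ and $0$ otherwise. In particular $ye_n\in\maxid$ and $d_n^2-d_n\in\maxid$. It follows that
\[
U_n=\Spec\bigl(A[T]/(T^2-T-d_n^2+d_n)\bigr)
\]
is finite and \'etale over $X$, with $U_n(x_0)=\{0,1\}$. Over $D(y)$ it is the disjoint union of the sections $T=d_n$ and $T=1-d_n$. The actions on the fibers define a continuous homomorphism
\[
\chi=(\chi_n):\pi_1^\alg(X,x_0)\lra\prod_{n\geq0}\ZZ/2\ZZ.
\]

This homomorphism is surjective. To see this, extend $v_l$ to an algebraic closure $\bar F$. The spectrum of the resulting valuation ring is simply connected, and the residue field is $k$. This gives an isomorphism $\sigma_l$ from the fiber functor at $\Spec(\bar F)$ to the fiber functor at $x_0$. On $U_n$ it sends the root $d_n$ to its residue class at $v_l$. So for $l\neq l'$, the element $\chi_n(\sigma_l\sigma_{l'}^{-1})$ is non-zero exactly for $n\in\{l,l'\}$. The image of $\chi$ is closed. Letting $l'$ tend to infinity, we see that it contains all standard basis vectors, hence everything.

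It now suffices to show that $\chi$ maps the algebraic elements into the countable subgroup $\bigoplus\ZZ/2\ZZ$. Let $\gamma$ be algebraic, choose $\sA$ as in Theorem \ref{thm:loops}, and let $n>m=m(x,y)$. Let $E\subset U_n$ be the constructible set formed by the section $T=d_n$ over $D(y)$ and the point $T=0$ over $x_0$. We claim that no arc $\varphi$ from $\sA_{U_n}$ crosses $E$.

This is clear if $\varphi(y)$ is a unit or zero, for then the arc lies in one of the two sections or in a closed point. Otherwise its generic end lies over $D(y)$ and its special end over $x_0$, and $\varphi$ induces a map $A[1/y]\to\Frac(V)$. If $\varphi(x)=0$, the relation $(x+y^l)e_l=y^l$ gives $\varphi(e_l)=1$ for all $l$. If $\varphi(x)\neq0$, then $\varphi(x)\mid\varphi(y)^m$, and the same relation gives $\varphi(e_l)\in\maxid_V$ for $l>m$. In both cases $\varphi(d_n)\in\maxid_V$. Now either $\varphi(T)=\varphi(d_n)$ and both ends lie in $E$, or $\varphi(T)=1-\varphi(d_n)$ and neither does. This proves the claim. As $E$ contains exactly one point of the closed fiber, \ref{L} yields $\chi_n(\gamma)=0$.
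\end{proof}

\begin{proposition}\label{prop:warsaw}
There is a reduced connected scheme $X$, with an integral surjective morphism $X\to\AA^2_\CC$, such that for every geometric point $x_0$
\[
\pi_1^\alg(X,x_0)\simeq\widehat\ZZ\quad\text{and}\quad\pi_0\Omega^\alg(X,x_0)=\{e\}.
\]
\end{proposition}

\begin{proof}
Let $L_0=\Spec(\CC[x,y])$, and for $i\geq1$ let $L_i\subset L_0$ be the curve $x=y^i$, which is an affine line. Put $p_i=(0,0)$ for even $i$ and $p_i=(1,1)$ for odd $i$. Each $L_i$ contains both points. For odd $n\geq3$, form a necklace $X_n$ from the disjoint union of $L_0,\ldots,L_n$, by identifying $p_i\in L_i$ with $p_i\in L_{i+1}$ for $0\leq i<n$, and $p_n\in L_n$ with $p_n\in L_0$. The scheme $X_n$ is reduced and connected, it is finite and surjective over $\AA^2_\CC$, and its irreducible components are the $L_i$. There is a finite morphism $X_{n+2}\to X_n$ over $\AA^2_\CC$, which is the identity on $L_0,\ldots,L_n$ and embeds $L_{n+1}$ and $L_{n+2}$ into the plane $L_0$. Set
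\[
X=\varprojlim X_n.
\]
This scheme is reduced and connected, and $X\to\AA^2_\CC$ is integral and surjective.

The spaces $L_i(\CC)$ are contractible. So $X_n(\CC)$ has the homotopy type of a circle. The transition maps send a loop running once through the necklace to another such loop, hence are homotopy equivalences. By the Riemann Existence Theorem (\cite{SGA1}, Expos\'e XII, Corollaire 5.2), the $X_n$ have algebraic fundamental group $\widehat\ZZ$, and the transition maps induce isomorphisms. Finite \'etale coverings of $X$ and their morphisms descend to a finite level (\cite{EGAIV}, (8.8.2), (8.10.5) and (17.7.8)). Thus $\pi_1^\alg(X,x_0)\simeq\widehat\ZZ$.

Let $\gamma$ be algebraic, and choose $\sA$ as in Theorem \ref{thm:loops}. Let $U\to X$ be a connected finite \'etale covering, and $u\in U(x_0)$. We have to show that $\gamma u=u$. Choose an odd $n\geq3$ with $n>m(x,y)$ such that $U$ comes from a covering $U_n\to X_n$. Let $X'_n$ be the open chain that is defined like $X_n$, except that the origin $o\in L_n$ is not identified with the origin of $L_{n-1}$. Then $X_n'$ is simply connected, and
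\[
X'_n\smallsetminus\{o\}\lra X_n
\]
is bijective, with trivial residue field extensions. So there is a lifting $s:X'_n\to U_n$ for which the constructible set $E=s(X'_n\smallsetminus\{o\})$ contains the image of $u$. No other element of $U(x_0)$ has its image in $E$.

The preimage of $L_i$ in $U_n$ is a disjoint union of copies of $L_i$. For $i<n$, its intersection with $E$ is one of these copies, and the same holds over $L_n\smallsetminus\{o\}$. Every arc in $X_n$ factors through some $L_i$. Hence an arc $\varphi$ in $U_n$ that crosses $E$ lies over $L_n$, with special end over the origin and generic end not over the origin. This means
\[
0\neq\varphi(y)\in\maxid_V\quad\text{and}\quad\varphi(x)=\varphi(y)^n.
\]
Since $n>m(x,y)$, this is impossible for arcs coming from $\sA_U$. So the preimage of $E$ in $U$ is $\sA_U$-saturated, and \ref{L} gives $\gamma u=u$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

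Let $X$ be a connected noetherian scheme and $x_0$ a $K$-point, as in Theorem \ref{thm:main}. Apply Proposition \ref{prop:noetherian}, taking for $Z$ the image of $x_0$. The resulting bounded family $\sA$ satisfies \ref{L} for all $\gamma\in\pi_1^\alg(X,x_0)$ at once. By Lemma \ref{lem:limit}, the $K$-points $\tilde x$ and $\gamma\tilde x$ of the universal covering are pairwise linked by the bounded family $\widetilde\sA$.

We now use Proposition \ref{prop:interval} for the pair $(\widetilde X,\widetilde\sA)$, with one index for $\tilde x$ and one for each $\gamma$. It provides a morphism $I\to\widetilde X$ and closed embeddings $a,a_\gamma:\Spec(K)\to I$ with pairwise distinct images, lying over $\tilde x$ and $\gamma\tilde x$, such that each $(I,a,a_\gamma)$ is an interval scheme. By \ref{para:universal}, the composite $w:I\to X$ is a loop on $(I,a,a_\gamma)$ with monodromy $\gamma$. So the injection \eqref{eq:main} is surjective.
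\qed

\begin{corollary}
Let $X$ be connected and locally noetherian, and $x_0$ a $K$-point. Then the image of \eqref{eq:main} is the union of the images of the groups $\pi_1^\alg(W,x_0)$, where $W$ runs through the connected quasi-compact open neighborhoods of $x_0$.
\end{corollary}

\begin{proof}
The image of a loop is quasi-compact and connected. It thus lies in a connected component of some noetherian open set, which is one of the $W$. Conversely, Theorem \ref{thm:main} applies to each $W$.
\end{proof}

\begin{remark}
The expectation expressed in \cite{RS} is correct for loops that run along closed curves. Take $k=\bar{\mathbb F}_p$ and $X=\Spec(k[x,y])$, and let $f$ be a non-zero polynomial. As in \cite{RS}, Remark 5.2, a loop inside $V(f)$ has trivial monodromy on the Artin--Schreier coverings $T^p-T=x^if$. Those with $p\nmid i+\deg(f)$ define pairwise distinct characters of $\pi_1^\alg(X,x_0)$, because a non-constant polynomial $g^p-g$ has degree divisible by $p$. So the loops inside $V(f)$ lie in a closed subgroup of infinite index, which has Haar measure zero. There are only countably many $f$. Hence for almost every $\gamma\in\pi_1^\alg(X,x_0)$, each loop with monodromy $\gamma$ has Zariski dense image in the plane.
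\end{remark}

\begin{thebibliography}{99}

\bibitem{BM}
B.\ Bhatt, A.\ Mathew:
The arc-topology.
Duke Math.\ J.\ 170 (2021), 1899--1988.

\bibitem{CL}
T.\ Coquand, H.\ Lombardi:
A short proof for the Krull dimension of a polynomial ring.
Amer.\ Math.\ Monthly 112 (2005), 826--829.

\bibitem{Ferrand}
D.\ Ferrand:
Conducteur, descente et pincement.
Bull.\ Soc.\ Math.\ France 131 (2003), 553--585.

\bibitem{EGAII}
A.\ Grothendieck:
\'El\'ements de g\'eom\'etrie alg\'ebrique II.
Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ 8 (1961).

\bibitem{EGAIV}
A.\ Grothendieck:
\'El\'ements de g\'eom\'etrie alg\'ebrique IV, parts 3 and 4.
Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ 28 (1966) and 32 (1967).

\bibitem{SGA1}
A.\ Grothendieck:
Rev\^etements \'etales et groupe fondamental (SGA 1).
Lecture Notes in Math.\ 224, Springer, Berlin, 1971.

\bibitem{HHLMMW}
P.\ Haine, T.\ Holzschuh, M.\ Lara, C.\ Mair, L.\ Martini, S.\ Wolf:
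The condensed homotopy type of a scheme. With an appendix by B.\ Zavyalov.
Preprint, arXiv:2510.07443.

\bibitem{Hartshorne}
R.\ Hartshorne:
Complete intersections and connectedness.
Amer.\ J.\ Math.\ 84 (1962), 497--508.

\bibitem{Hochster}
M.\ Hochster:
Prime ideal structure in commutative rings.
Trans.\ Amer.\ Math.\ Soc.\ 142 (1969), 43--60.

\bibitem{RS}
K.\ R\"ulling, S.\ Schr\"oer:
Loops on schemes and the algebraic fundamental group.
First posted on arXiv in September 2021; cited in the revised version of 15 February 2024.

\bibitem{Stacks}
The Stacks Project Authors:
The Stacks Project.
\url{https://stacks.math.columbia.edu}.

\bibitem{VW}
R.\ Vakil, K.\ Wickelgren:
Universal covering spaces and fundamental groups in algebraic geometry as schemes.
J.\ Th\'eor.\ Nombres Bordeaux 23 (2011), 489--526.

\end{thebibliography}

\end{document}
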